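\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem*{mainteo}{Main Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}

\title[Smooth minimal Denjoy type diffeomorphisms of $\T^2$]
{A short construction of smooth minimal Denjoy type diffeomorphisms of $\T^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Passeggi and Sambarino, and raise the
regularity in it from $C^{3-\epsilon}$ to $C^\infty$. The theorem provides a
minimal diffeomorphism of $\T^2$ which factors onto an ergodic translation with
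points and arcs as fibers, and which is uniquely ergodic, sensitive, Li-Yorke
chaotic and of zero entropy. Our semiconjugacy is an infinite composition of
explicit maps that move points along a fixed irrational direction.
\end{abstract}
\maketitle

\section{Introduction.}

By Denjoy's theorem (\cite{D}), a $C^2$ circle diffeomorphism with irrational
rotation number is conjugate to a rotation. On $\T^2$ a semiconjugacy to an
ergodic translation has more room to collapse sets, and Norton and Sullivan
(\cite{NS}) asked whether smoothness can prevent it from doing so. McSwiggen
(\cite{McS}) had found $C^{3-\epsilon}$ diffeomorphisms for which it collapses
a wandering domain. Much earlier, Rees (\cite{R}) had found minimal
homeomorphisms for which it collapses arcs.

Passeggi and Sambarino (\cite{PS}) obtained minimal examples of class
$C^{3-\epsilon}$, for every $\epsilon>0$, and described their dynamics in the
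following terms. Let $d$ be the flat distance on $\T^2$. Two points $x,y$ are
\textit{proximal} for $f$ if $\inf_{n\in\Z}d(f^n(x),f^n(y))=0$. The map $f$ is
\textit{non-distal} if it has a proximal pair of distinct points, and
\textit{point-distal} if some point is proximal only to itself. It is
\textit{sensitive to initial conditions} if, for some $\epsilon>0$, every
neighborhood of every point $x$ contains a point $y$ with
$d(f^n(x),f^n(y))>\epsilon$ for some $n>0$. A set is \textit{scrambled} if any
two distinct points $x,y$ in it satisfy
$$\liminf_{n\to+\infty}d(f^n(x),f^n(y))=0<\limsup_{n\to+\infty}d(f^n(x),f^n(y)),$$
and \textit{Li-Yorke chaos} is the existence of an uncountable scrambled set.

Later, Wang and Zhang (\cite{WZ}) built $C^\infty$ area-preserving minimal
diffeomorphisms that are semiconjugate but not conjugate to a translation, and
Wang and Yang (\cite{WY}) built analytic ones. There the semiconjugacy is
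supplied by a theorem of J\"ager (\cite{J}), and the results do not describe
its fibers or provide an invariant foliation. As far as we know, the original
proof has remained the only one of the full theorem of \cite{PS}.

We prove that theorem in the following stronger form. A single diffeomorphism
serves for all the classes $C^r$, $1\le r<3$, considered in \cite{PS}.

\begin{mainteo}
There is a $C^\infty$ diffeomorphism $f$ of $\T^2$ with these properties:
\begin{itemize}
\item It is minimal.
\item It is isotopic to an ergodic translation and semiconjugate to it by a map
$h$, but it is conjugate to no translation. Each fiber $h^{-1}(z)$ is a point or
an arc, and uncountably many fibers are nontrivial arcs.
\item It preserves a linear foliation with dense leaves, and each fiber of $h$
lies in a leaf.
\item Its topological entropy is zero.
\item It is sensitive to initial conditions.
\item It has Li-Yorke chaos; in fact every nontrivial fiber is scrambled.
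\item It is both point-distal and non-distal.
\item It is uniquely ergodic.
\end{itemize}
\end{mainteo}

In \cite{PS} the map $f$ is a holonomy of the unstable foliation of a derived
from Anosov diffeomorphism of $\T^3$. That proof requires the integrability of
the central bundle, the minimality of the unstable foliation, the connecting
lemma, and the $C^r$ section theorem for a special family of matrices. We use
none of this. Beyond elementary analysis, we need only textbook facts on
translations, invariant measures and entropy.

Like \cite{WZ} and \cite{WY}, we use the approximation by conjugation of Anosov
and Katok (\cite{AK}), and we obtain minimality and iterates tending to the
identity in the manner usual for that method (\cite{FH}, \cite{FK}; see also the
account in \cite{HJ}). The idea of bringing points together by conjugacies of
summable $C^0$ size is also in \cite{WZ} and \cite{WY}. Our contribution is to
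make every conjugacy move points along \emph{one fixed irrational direction}.
One sine function then suffices at each step, and the conjugacies converge to a
map $h$ that is monotone on each line in that direction. Monotonicity shows at
once that the fibers are points or arcs and that almost all of them are points,
so the remaining properties need no attention during the construction. We deduce
point-distality, unique ergodicity and sensitivity from the fibers essentially
as in \cite{PS}. Obtaining scrambled pairs from proximal recurrent pairs is
standard (see \cite{BGKM}).

Section \ref{secslides} introduces the maps that serve as conjugacies. Section
\ref{sectop} reduces the Main Theorem to three topological conditions, and
Section \ref{secsmooth} constructs a smooth diffeomorphism satisfying them.

\section{On maps that slide along an irrational foliation.}\label{secslides}

Let $m$ be the Lebesgue measure on $\T^2=\R^2/\Z^2$ and write $T_a(x)=x+a$. We
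recall (see \cite{W}) that $T_a$ is minimal for a dense set of $a\in\T^2$, that a
minimal translation has $m$ as its only invariant probability (and so is
ergodic), and that translations have zero entropy.

Fix a unit vector $v\in\R^2$ of irrational slope. For each $x\in\T^2$ the curve
$t\mapsto x+tv$ is injective and has dense image $\F(x)$. These images are the
leaves of a linear foliation $\F$.

\begin{defi}
A \textit{slide} is a map $h:\T^2\to\T^2$ of the form $h(x)=x+u(x)v$, where
$u:\T^2\to\R$ is continuous and, for every $x\in\T^2$, the function
$$h_{[x]}(t)=t+u(x+tv)$$
is nondecreasing on $\R$. We call $u$ the \textit{displacement} of $h$.
\end{defi}

Since $h(x+tv)=x+h_{[x]}(t)v$, a slide sends each leaf into itself, and $h_{[x]}$
is its expression on $\F(x)$. If $g$ is a slide with displacement $w$, then
$g\circ h$ has displacement $u+w\circ h$, and it is a slide because
$(g\circ h)_{[x]}=g_{[x]}\circ h_{[x]}$. A uniform limit of displacements of
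slides is again the displacement of a slide.

\begin{lema}\label{fibers}
Let $h$ be a slide. Put $D(z)=\diam h^{-1}(z)$ and $N=\{z:D(z)>0\}$.
\begin{enumerate}
\item The map $h$ is onto, and $h^{-1}(z)$ is a point or a compact arc of
$\F(z)$.
\item If an open set $U$ contains $h^{-1}(z)$, then it contains $h^{-1}(V)$ for
some open neighborhood $V$ of $z$. In particular $D$ is upper semicontinuous.
\item $m(N)=0$.
\end{enumerate}
\end{lema}

\begin{proof}
We have $h^{-1}(z+sv)=\{z+tv:h_{[z]}(t)=s\}$. The function $h_{[z]}$ is
continuous, nondecreasing and at bounded distance from the identity, so each of
its level sets is a point or a compact interval. This gives (1). For (2), take
$V=\T^2\setminus h(\T^2\setminus U)$.

The set $N$ is Borel by (2). The level sets of $h_{[z]}$ are disjoint, so only
countably many have positive length. Thus, for each $z$, the set
$\{s:z+sv\in N\}$ is countable. By translation invariance of $m$ and Fubini's
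theorem,
$$m(N)=\int_0^1\!\int_{\T^2}\mathbf 1_N(z+sv)\,dm(z)\,ds
=\int_{\T^2}\int_0^1\mathbf 1_N(z+sv)\,ds\,dm(z)=0,$$
which is (3).
\end{proof}

For $\ell>0$ let $I(\ell)=\{tv:0\le t\le\ell\}\subset\T^2$. The next lemma is the
heart of the construction. It shortens $I(\ell)$ by a definite factor while
commuting with any given finite group of translations, however large.

\begin{lema}\label{contract}
For every integer $q\ge1$ and every $\ell>0$ there is a $C^\infty$ diffeomorphism
$g$ of $\T^2$ such that:
\begin{enumerate}
\item $g$ is a slide whose displacement has absolute value at most $\ell/2$.
\item $g$ commutes with $T_a$ whenever $qa=0$ in $\T^2$.
\item $g(I(\ell))\subset I(3\ell/4)$.
\end{enumerate}
\end{lema}

\begin{proof}
As $v$ has irrational slope, the numbers $2\pi\langle k,v\rangle$ with
$k\in q\Z^2$ are dense in $\R$. Choose $k\in q\Z^2$ so that
$\lambda=2\pi\langle k,v\rangle$ satisfies $1\le\lambda\ell\le\pi/2$, and set
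$$g(x)=x-\frac{\sin(2\pi\langle k,x\rangle)}{2\lambda}\,v.$$
The function $g_{[x]}(t)=t-\frac1{2\lambda}\sin(2\pi\langle k,x\rangle+\lambda t)$
has derivative at least $1/2$. Hence $g$ is a slide and is bijective on every
leaf, thus on $\T^2$. Since
$\det dg_x=1-\frac12\cos(2\pi\langle k,x\rangle)>0$, it is a diffeomorphism.

Item (1) now follows from $1/(2\lambda)\le\ell/2$. Item (2) holds because $qa=0$
implies $\langle k,a\rangle\in\Z$. Finally $g_{[0]}(0)=0$ and, as
$\sin s\ge 2s/\pi$ on $[0,\pi/2]$,
$$g_{[0]}(\ell)=\ell-\frac{\sin(\lambda\ell)}{2\lambda}
\le\Big(1-\frac1\pi\Big)\ell<\frac34\,\ell,$$
which gives (3).
\end{proof}

\section{The dynamics of a map semiconjugate by a slide.}\label{sectop}

The topological part of the Main Theorem is the following statement.

\begin{teo}\label{topological}
Let $f$ be a homeomorphism of $\T^2$ such that:
\begin{itemize}
\item[(A)] $f$ is minimal.
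\item[(B)] $f^{q_n}\to\id$ uniformly, for some positive integers $q_n\to\infty$.
\item[(C)] $h\circ f=T_\alpha\circ h$ for some $\alpha\in\T^2$ and some
noninjective slide $h$.
\end{itemize}
Then:
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item\label{semi} $T_\alpha$ is ergodic and $h$ is onto. The fibers of $h$ are
points or arcs, and uncountably many are nontrivial arcs.
\item\label{fol} $f$ preserves $\F$, and each fiber of $h$ lies in a leaf.
\item\label{ly} Every nontrivial fiber is an uncountable scrambled set.
\item\label{sens} $f$ is sensitive to initial conditions.
\item\label{dis} $f$ is point-distal, non-distal, and conjugate to no
translation.
\item\label{ue} $f$ is uniquely ergodic and has zero topological entropy.
\end{enumerate}
\end{teo}

\begin{proof}
We keep the notation of Lemma \ref{fibers}. Since $h$ is onto, (A) and (C) show
that $T_\alpha$ is minimal, hence ergodic. By (C), $f$ permutes the fibers:
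\begin{equation}\label{permute}
f^j(h^{-1}(z))=h^{-1}(z+j\alpha)\qquad\mbox{for all }z\in\T^2,\ j\in\Z.
\end{equation}

For \eqref{semi} it remains to see that $N$ is uncountable. As $h$ is not
injective, the set $K=\{z:D(z)>\delta\}$ is nonempty for some $\delta>0$. Let
$z\in K$. By (B) and \eqref{permute} we have $z+q_n\alpha\to z$ and
$D(z+q_n\alpha)\to D(z)$. Also $z+q_n\alpha\ne z$, since $T_\alpha$ is minimal. So
$K$ has no isolated points, and its closure is a nonempty perfect set, hence
uncountable. By upper semicontinuity, $D\ge\delta$ on this closure.

Since $h$ sends every leaf into itself, $f(x)$ lies in the same leaf as
$h(f(x))=h(x)+\alpha$, which is $\F(x+\alpha)$. The same argument applies to
$f^{-1}$, so $f(\F(x))=\F(x+\alpha)$. With Lemma \ref{fibers}(1), this proves
\eqref{fol}.

Because $m(N)=0$, there is a point $x_0$ such that $\{x_0\}$ is a fiber. We claim:
\begin{itemize}
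\item[$(*)$] if $J$ is a fiber and $U$ is a nonempty open set, then
$f^j(J)\subset U$ for infinitely many $j>0$.
\end{itemize}
Indeed, by (A) the set $U$ contains an iterate of $x_0$, which is a whole fiber by
\eqref{permute}. By Lemma \ref{fibers}(2), $U\supset h^{-1}(V)$ for a nonempty open
set $V$. The forward $T_\alpha$-orbit of the point $h(J)$ visits $V$ infinitely
often, and $(*)$ follows from \eqref{permute}.

Let $y\ne y'$ be points of one fiber $J$. Applying $(*)$ to small balls, and then
using (B), we get
$$\liminf_{j\to+\infty}d(f^j(y),f^j(y'))=0,\qquad
\limsup_{j\to+\infty}d(f^j(y),f^j(y'))\ge d(y,y')>0.$$
A nontrivial arc is uncountable, so \eqref{ly} holds.

For \eqref{sens}, fix one such pair and put $\epsilon=d(y,y')/3$. Let $U$ be a
neighborhood of any point $x$. By $(*)$ there is $j$ with $f^j(y),f^j(y')\in U$. By
(B) there is $n$ with $q_n>j$ and $d(f^{q_n}(y),f^{q_n}(y'))>2\epsilon$. So
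$f^{q_n-j}$ sends one of these two points of $U$ to distance greater than
$\epsilon$ from $f^{q_n-j}(x)$.

The pair $y,y'$ is proximal, so $f$ is non-distal. It is therefore not conjugate to
a translation, which has no proximal pair of distinct points. On the other hand,
for $x\ne x_0$ and all $j\in\Z$,
$$d\big(h(f^j(x)),h(f^j(x_0))\big)=d(h(x),h(x_0))>0.$$
Since $h$ is uniformly continuous, $x$ is not proximal to $x_0$. This proves
\eqref{dis}.

Finally, define $\sigma:\T^2\setminus N\to\T^2$ by $h^{-1}(z)=\{\sigma(z)\}$. This
map is continuous by Lemma \ref{fibers}(2). Let $\mu$ be any $f$-invariant
probability. Then $h_*\mu$ is $T_\alpha$-invariant, so $h_*\mu=m$ and
$\mu(h^{-1}(N))=0$. Thus $\sigma\circ h=\id$ holds $\mu$-almost everywhere, and
$\mu=\sigma_*m$. Hence $\mu$ is unique. Moreover $h$ is a measurable isomorphism
from $(f,\mu)$ to $(T_\alpha,m)$, with inverse $\sigma$, so $\mu$ has zero entropy.
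By the variational principle (\cite{W}), the topological entropy of $f$ is the
supremum of the entropies of its invariant probabilities. This gives \eqref{ue}.
\end{proof}

\section{On the existence of a smooth example.}\label{secsmooth}

Let $d_0\le d_1\le\cdots$ be the usual $C^r$ distances between smooth maps of
$\T^2$. A set is \textit{$\eta$-dense} if every point of $\T^2$ is at distance less
than $\eta$ from it.

\begin{prop}\label{example}
Some $C^\infty$ diffeomorphism $f$ of $\T^2$, isotopic to the identity, satisfies
{\rm (A)}, {\rm (B)} and {\rm (C)}.
\end{prop}

\begin{proof}
Put $\ell_n=(3/4)^n$. We shall choose $C^\infty$ diffeomorphisms $h_n$ which are
slides, with displacements $u_n$, together with points $\alpha_n\in\T^2$ and
integers $q_0<q_1<\cdots$ such that $q_n\alpha_n=0$. Set
$$f_n=h_n^{-1}\circ T_{\alpha_n}\circ h_n,$$
so that $f_n^{q_n}=\id$. We start with $h_0=\id$, $\alpha_0=0$, $q_0=1$, and for
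$n\ge1$ we require:
\begin{itemize}
\item[(a)] $h_n(I(1))\subset I(\ell_n)$ and $|u_n-u_{n-1}|\le\ell_{n-1}/2$.
\item[(b)] $d_n(f_n^j,f_{n-1}^j)<2^{-n}$ whenever $|j|\le q_{n-1}$.
\item[(c)] Every orbit of $f_n$ is $2^{-n}$-dense.
\end{itemize}

Suppose that the choices have been made up to $n-1$. Take $g$ from Lemma
\ref{contract} with $q=q_{n-1}$ and $\ell=\ell_{n-1}$, and let
$h_n=g\circ h_{n-1}$. Then (a) holds.

The diffeomorphism $F_a=h_n^{-1}\circ T_a\circ h_n$ and its iterates $F_a^j=F_{ja}$
depend continuously on $a$ for the distance $d_n$. Since $g$ commutes with
$T_{\alpha_{n-1}}$, we have $F_{\alpha_{n-1}}=f_{n-1}$. So (b) holds for every choice
of $\alpha_n$ in some open neighborhood $W$ of $\alpha_{n-1}$.

By uniform continuity, there is $\eta>0$ such that $h_n^{-1}$ sends $\eta$-dense
sets to $2^{-n}$-dense sets. Pick $b\in W$ with $T_b$ minimal, and then $M$ such
that $\{0,b,\dots,Mb\}$ is $\eta/2$-dense. Choose a rational point $\alpha_n\in W$ so
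close to $b$ that $\{0,\alpha_n,\dots,M\alpha_n\}$ is $\eta$-dense. Every orbit of
$T_{\alpha_n}$ contains a translate of this set, so (c) holds. Any $q_n>q_{n-1}$ with
$q_n\alpha_n=0$ completes the step.

We now pass to the limit. By (b) with $j=\pm1$, the sequences $f_n$ and $f_n^{-1}$
are Cauchy for every $d_r$. Their limits are smooth and mutually inverse, so
$f=\lim f_n$ is a $C^\infty$ diffeomorphism. Each $f_n$ is isotopic to the identity
(move $\alpha_n$ to $0$ along a path). So is $f$, because every diffeomorphism
sufficiently $C^1$ close to $f$ is isotopic to it.

Summing (b) over the indices greater than $n$ gives
\begin{equation}\label{close}
d_0(f^j,f_n^j)\le2^{-n}\qquad\mbox{for }0\le j\le q_n.
\end{equation}
Taking $j=q_n$ we obtain (B). The $f_n$-orbit of a point $x$ is
$\{f_n^j(x):0\le j<q_n\}$, so by (c) and \eqref{close} the $f$-orbit of $x$ is
$2^{1-n}$-dense for every $n\ge1$. This is (A).

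By (a), the functions $u_n$ converge uniformly. Hence $h_n$ converges uniformly to a
slide $h$. Again by (a), $h(I(1))=\{0\}$, so $h$ is not injective. The points
$\alpha_n=h_n(f_n(0))-h_n(0)$ converge to some $\alpha\in\T^2$, and letting
$n\to\infty$ in $h_n\circ f_n=T_{\alpha_n}\circ h_n$ gives (C).
\end{proof}

The Main Theorem follows. The diffeomorphism of Proposition \ref{example} is
minimal, it is isotopic to $T_\alpha$ because both are isotopic to the identity, and
Theorem \ref{topological} supplies all the other properties.

\begin{obs}
Neither the Main Theorem nor its counterpart in \cite{PS} prescribes the
translation, and the two constructions reach it in different ways. Here $\alpha$ is a
rapid limit of rational vectors, while in \cite{PS} it has algebraic coordinates. Our
argument says nothing about smooth examples over Diophantine translations, a question
raised in \cite{WY}.
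\end{obs}

\end{document}
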